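\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MHS}{\mathbf{MHS}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\mot}{\mathrm{mot}}

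\begin{document}

\title{Optimal genus bounds for two-loop Feynman motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran, Harder and Vanhove proved that the mixed Hodge structure of a planar two-loop Feynman graph is built from Tate classes and hyperelliptic curves. We determine which curves. For a graph of type $(a,1,c)$ in dimension $D$, with arbitrary masses and momenta, the genus is at most $\min\{\lceil a/2\rceil,\lceil c/2\rceil,\lceil D/4\rceil\}$, and every hyperelliptic curve within this bound occurs. In particular, planar two-loop motives are elliptic in four dimensions.

We then drop planarity, still for arbitrary kinematics. For $D\le 2$ all two-loop motives are elliptic. For $D\le 4$ they are built from Tate classes, hyperelliptic curves of genus at most three, and K3 double covers of the Cayley cubic surface. For $D=4$ all of these curves occur, and so does the general K3 surface of this kind.
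\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}

This paper asks which pure Hodge structures are needed to build the motives of two-loop Feynman integrals, when nothing is assumed about the masses and momenta.

\begin{defn}
The graph $\Gamma$ of type $(a,b,c)$ consists of two vertices joined by three chains $E_1,E_2,E_3$ of $a$, $b$ and $c$ edges. We put $n=a+b+c$, and call $\Gamma$ \emph{planar} if one of $a,b,c$ equals $1$. \emph{Kinematics in dimension $D$} consist of a number $m_e^2\in\C$ for each edge and a momentum in $V=\C^D$ for each vertex, the momenta summing to zero. The space $V$ carries a nondegenerate symmetric bilinear form.
\end{defn}

Let $\bU$ and $\bF$ be the two Symanzik polynomials, and let $Y=\{\bU=0\}$ and $X=X_{(a,b,c);D}=\{\bF=0\}$ be the corresponding hypersurfaces in $\PP^{n-1}$. For even $D$ the Feynman integrand $\bU^{n-3D/2}\bF^{D-n}\Omega_0$ is a rational form with poles in $Z=X\cup Y$, and one may take $Z=X$ if $n\geq 3D/2$. Following Bloch--Esnault--Kreimer~\cite{BEK} and Brown~\cite{Brown}, one attaches to either choice of $Z$ a relative cohomology group $\mot(\Gamma,Z)$, the \emph{Feynman motive}. It is recalled in Section~\ref{s:mot}.

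\begin{defn}
A \emph{class} is a full subcategory of the graded-polarizable $\Q$-mixed Hodge structures which contains $\Q$ and is closed under subquotients, extensions and Tate twists.
\begin{enumerate}
\item $\MHS^{\le g}$ is the class generated by $\HH^1(C)$ for all hyperelliptic curves $C$ of genus at most $g$. Elliptic curves count as hyperelliptic. The union over all $g$ is $\MHS^{\rm hyp}$.
\item A \emph{Cayley K3 surface} is a K3 surface birational to a double cover of the Cayley cubic $\{\sum_{i=0}^31/t_i=0\}\subset\PP^3$ branched along a quadric section. $\MHS^{\rm Cay}$ is the class generated by $\MHS^{\le3}$ and by $\HH^2$ of all Cayley K3 surfaces.
\end{enumerate}
\end{defn}

The main theorem of Doran--Harder--Vanhove~\cite[Theorems 5.1 and 5.9]{DHV} says that $\HH^*(X_{(a,1,c);D})$ lies in $\MHS^{\rm hyp}$, and that so does $\mot(\Gamma,X)$ if $3D/2\le a+c$. They bound the genus by $(a+c)/2$, improve this to $1$ when $\min\{a,c\}\le 2$, and expect a bound depending only on $\min\{a,c\}$~\cite[Remarks 5.6 and 5.11]{DHV}.

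\subsection{Main results}

Put
\[
g(a,c,D)=\min\bigl\{\lceil a/2\rceil,\ \lceil c/2\rceil,\ \lceil D/4\rceil\bigr\}.
\]

\begin{theorem*}[Theorem~\ref{t:planar}]
Let $\Gamma$ have type $(a,1,c)$, with arbitrary kinematics in any dimension $D\geq1$, and let $Z=X$ or $X\cup Y$. Then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\le g(a,c,D)}$.
\end{theorem*}

\noindent This confirms the expectation above and removes the condition $3D/2\le a+c$. It also bounds the genus in terms of $D$ alone. Thus for $D\le4$ every planar two-loop motive is built from Tate classes and elliptic curves, however many edges the graph has. The class in the theorem cannot be made smaller for any $(a,c,D)$.

\begin{theorem*}[Theorem~\ref{t:converse}]
For every hyperelliptic curve $C$ of genus at most $g(a,c,D)$ there are kinematics for $(a,1,c)$ in dimension $D$ such that $\HH^1(C)$ is, up to Tate twist, a subquotient of $\HH^*(X)$ and of $\mot(\Gamma,Z)$. Hence, as the kinematics vary, these groups generate exactly $\MHS^{\le g(a,c,D)}$.
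\end{theorem*}

\noindent In the physical dimensions we can also treat the non-planar graphs.

\begin{theorem*}[Theorem~\ref{t:four}]
Let $\Gamma$ have any type $(a,b,c)$, with arbitrary kinematics in dimension $D$, and let $Z=X$ or $X\cup Y$.
\begin{enumerate}
\item If $D\le2$, then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\le1}$.
\item If $D\le4$, then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\rm Cay}$.
\item The class generated by the groups $\HH^*(X_{(2,2,3);4})$ contains $\MHS^{\le3}$, and the class generated by the groups $\HH^*(X_{(2,2,2);4})$ contains $\HH^2$ of the general Cayley K3 surface.
\end{enumerate}
\end{theorem*}

\noindent Cayley K3 surfaces have Picard number at least $11$ (Lemma~\ref{l:cayley}). We also obtain the exact range of validity of the theorem of~\cite{DHV}.

\begin{theorem*}[Theorem~\ref{t:range}]
The group $\HH^*(X_{(a,b,c);D})$ lies in $\MHS^{\rm hyp}$ for all kinematics if and only if the graph is planar or $D\le2$.
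\end{theorem*}

\subsection{Relation with earlier work}

The planar case starts from the birational map of~\cite[Section 5.1]{DHV}, and we use their method of quadric fibrations throughout. The new step is to put all the resulting quadratic forms into a single normal form whose discriminant can be bounded. For this we use the vectors in $\C^{D+2}$ familiar from one-loop integrals (compare~\cite{BK}). The double box with generic kinematics was first treated by Bloch~\cite{Bloch}.

For non-planar graphs we pass, by the Cayley trick, to the intersection of the propagator quadrics, called the maximal cut. Motives of propagator quadrics were studied for the sunset graph by Marcolli--Tabuada~\cite{MT}. Several four-dimensional cuts are well known in physics: the elliptic curve of the double box~\cite{CHL}, the hyperelliptic curve of genus three of the crossed box $(2,2,3)$~\cite{HZ,GZ}, and the K3 surface of the tardigrade $(2,2,2)$~\cite{BMHW}.

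The closest work is that of Bargie{\l}a et al.~\cite{Spectrum}, who compute the leading singularities of a basis of dimensionally regularized two-loop integrals with generic four-dimensional kinematics. They find at most elliptic curves in the planar case. In the non-planar case they also find curves of genus two and three, K3 surfaces and a del Pezzo surface. Our theorems concern the full mixed Hodge structure, and they include special kinematics.

The generic Picard number $11$ of the tardigrade was computed in the appendix to~\cite{DHV} and was proved, with certified numerics, in~\cite{DJPT}. Section~\ref{s:tardigrade} recovers it by hand for very general kinematics.

\subsection{Further directions}

We do not find the optimal class for non-planar graphs with $D\geq5$, and we do not decide which special Cayley K3 surfaces occur. Our results describe simple constituents and say nothing about the extensions between them.

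\subsection{Organisation of the paper}

Section~\ref{s:back} fixes notation and reduces statements about Feynman motives to statements about graph hypersurfaces. Section~\ref{s:general} contains general computations on quadrics. Planar graphs are treated in Section~\ref{s:planar}, maximal cuts in Section~\ref{s:cuts}, and the tardigrade in Section~\ref{s:tardigrade}. Section~\ref{s:final} proves the last two theorems.

\section{Background}\label{s:back}

\subsection{Hodge-theoretic notions and notation}

Varieties are complex and may be reducible. Cohomology has rational coefficients; see~\cite{PS} for the standard exact sequences. Whether a mixed Hodge structure belongs to a class depends only on its simple constituents. Classes are closed under duality, because a simple polarizable Hodge structure is self-dual up to twist.

For a variety $T$ and a class $\cS$ we write $T\in\cS$ if $\HH^*_c(T)\in\cS$. We call $T$ \emph{mixed Tate} if $T\in\MHS^{\le0}$. The following facts will be used without comment.
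\begin{itemize}
\item If $T'\subset T$ is closed and two of $T$, $T'$, $T-T'$ lie in $\cS$, then so does the third. Hence a finite union of closed subsets lies in $\cS$ if the subsets and all their intersections do.
\item A bundle of affine spaces lies in $\cS$ if and only if its base does.
\item Affine and projective quadrics of any rank are mixed Tate, and so are products of mixed Tate varieties.
\item A curve lies in $\cS$ if and only if $\HH^1$ of the smooth projective model of each component does.
\end{itemize}

\begin{lemma}\label{l:lin}
Let $\Psi=0$ be an equation on $B\times\A^r$ of degree at most one along $\A^r$. Let $N\subset B$ be the locus where the linear part of $\Psi$ vanishes, and let $N_0\subset N$ be the locus where $\Psi$ vanishes on the whole fibre. If $B$ and $N$ are mixed Tate, then $\{\Psi=0\}\in\cS$ if and only if $N_0\in\cS$.
\end{lemma}

\begin{proof}
The set $\{\Psi=0\}$ is the union of $N_0\times\A^r$ and an $\A^{r-1}$-bundle over $B-N$.
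\end{proof}

\subsection{Symanzik polynomials of two-loop graphs}

Orient the three chains in the same direction. The momentum through an edge $e\in E_i$ is $k_i+q_e$, where the loop momenta $k_i\in V$ satisfy $k_1+k_2+k_3=0$. The external momenta determine such vectors $q_e\in V$, and every choice of the $q_e$ arises in this way. Put
\[
\phi_e(k)=m_e^2-(k+q_e)^2,\qquad t_i=\sum_{e\in E_i}x_e,\qquad P_i=\sum_{e\in E_i}x_eq_e,\qquad M_i=\sum_{e\in E_i}x_e(m_e^2-q_e^2),
\]
and let $M=M_1+M_2+M_3$ and $Q_i=t_iM_i+P_i^2$. Then $\bU=t_1t_2+t_1t_3+t_2t_3$, and $\bF/\bU$ is the critical value in $k$ of
\begin{equation}\label{e:Phi}
\Phi(x,k)=\sum_i\sum_{e\in E_i}x_e\phi_e(k_i)=M-\sum_i\bigl(t_ik_i^2+2k_i\cdot P_i\bigr);
\end{equation}
see~\cite{Weinzierl}. Explicitly,
\begin{equation}\label{e:F}
\bF=\bU M+t_1(P_2-P_3)^2+t_2(P_3-P_1)^2+t_3(P_1-P_2)^2 .
\end{equation}
Where $t_1t_2t_3\ne0$, write $x_e=t_iu_e$ for $e\in E_i$, so that $t_i(u)=1$. Then
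\begin{equation}\label{e:F2}
\bF=\bU\sum_it_iQ_i(u)-t_1t_2t_3\Bigl(\sum_iP_i(u)\Bigr)^2 .
\end{equation}
Setting $x_e=0$ in these formulas contracts the edge $e$, so we allow empty chains in the next lemma. Kinematics in dimension $D$ are also kinematics in every larger dimension.

\begin{lemma}\label{l:XY}
The varieties $Y$ and $X\cap Y$ are mixed Tate. If a chain is empty, so is $X$.
\end{lemma}

\begin{proof}
The variety $Y$ is a quadric. On $Y$ the number of nonzero $t_i$ is $0$, $1$ or $3$. Where all $t_i$ vanish, $\bF=0$. Where $t_1=t_2=0$ and $t_3=1$, the equation of $X$ is the affine quadric $(P_1-P_2)^2=0$. Where no $t_i$ vanishes, \eqref{e:F2} shows that $X\cap Y$ is the product of a punctured conic and the affine quadric $(\sum P_i(u))^2=0$.

If $E_2$ is empty, then $\bU=t_1t_3$ and $X-Y$ is given by $\lambda Q_1(u)+Q_3(u)=0$ with $\lambda=t_1/t_3\neq0$. Adding the fibre $\lambda=0$ adds a quadric. Now apply Lemma~\ref{l:lin} to the variable $\lambda$. Here $N$ and $N_0$ are products of affine quadrics and affine spaces.
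\end{proof}

\subsection{Feynman motives}\label{s:mot}

Let $\Delta\subset\PP^{n-1}$ be the union of the coordinate hyperplanes, and let $L_i\subset X\cap Y$ be the linear space on which $x_e=0$ for all $e\notin E_i$. Let $\PP_\Gamma\to\PP^{n-1}$ be the blow-up of $L_1,L_2,L_3$, with exceptional divisors $\mathcal E_i$, and let $B_\Gamma$ be the preimage of $\Delta$. Define $\widetilde X$ and $\widetilde Y$ by subtracting $\mathcal E_1+\mathcal E_2+\mathcal E_3$ from the total transforms. For nonzero masses these are the proper transforms used in~\cite{DHV}. We put
\[
\mot(\Gamma,Z)=\HH^{n-1}\bigl(\PP_\Gamma-\widetilde Z,\ B_\Gamma-\widetilde Z\bigr),\qquad Z=X\text{ or }X\cup Y .
\]

To \emph{double} an edge $e$ is to add to its chain an edge $e'$ with the same $m^2$ and the same $q$. This substitutes $x_e+x_{e'}$ for $x_e$ in $\bU$ and $\bF$, and so replaces $X$ by a cone over $X$ (compare~\cite[Remark 4.3]{DHV}). The non-Tate constituents of $\HH^*(X)$ are then merely twisted.

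\begin{proposition}\label{p:mot}
Let $w$ be an odd integer.
\begin{enumerate}
\item If the hypersurfaces $X$ of $\Gamma$ and of all its contractions lie in $\cS$, then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\cS$.
\item $\Gr^W_w\HH^{n-1}(\PP^{n-1}-X)$ is a quotient of $\Gr^W_w\mot(\Gamma,Z)$.
\item Doubling an edge does not change $\Gr^W_w\mot(\Gamma,Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the restriction map
\begin{equation}\label{e:res}
\mot(\Gamma,Z)\longrightarrow\HH^{n-1}(\PP^{n-1}-Z,\ \Delta-Z)
\end{equation}
has mixed Tate kernel and cokernel. The left side is computed by the Mayer--Vietoris spectral sequence with terms $\HH^q(D_I-\widetilde Z)$, where $D_I$ runs over $\PP_\Gamma$ and the intersections of components of $B_\Gamma$. The right side is computed in the same way from the coordinate subspaces $\PP_I\subset\PP^{n-1}$.

The divisor $\mathcal E_i$ is a product of two projective spaces, with coordinates indexed by $E_i$ and by $E_j\cup E_k$. By \eqref{e:F}, the equations of $\widetilde X$ and $\widetilde Y$ on it are $Q_i\cdot(t_j+t_k)$ and $t_i\cdot(t_j+t_k)$. Hence every $(D_I\cap\mathcal E_i)-\widetilde Z$ is a product of mixed Tate varieties. If $D_I$ is not contained in an exceptional divisor, removing these pieces from $D_I-\widetilde Z$ leaves $\PP_I-Z$. By Poincar\'e duality the map of spectral sequences is therefore an isomorphism modulo mixed Tate structures. This proves the claim.

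(1) By Lemma~\ref{l:XY}, $Z$ and all $\PP_I-Z$ lie in $\cS$. Apply Poincar\'e duality and the spectral sequence.

(2) The variety $\Delta-Z$ is affine of dimension at most $n-2$, so the target of \eqref{e:res} surjects onto $\HH^{n-1}(\PP^{n-1}-Z)$. This group has the same odd graded pieces as $\HH^{n-1}(\PP^{n-1}-X)$, because $Y-X$ is mixed Tate.

(3) Let $Z'$ and $\Delta'$ in $\PP^n$ belong to the new graph, and let $\Delta''$ be the union of the coordinate hyperplanes other than $x_e=0$. The homotopy $(x_e,x_{e'})\mapsto(x_e+(1-\sigma)x_{e'},\sigma x_{e'})$ preserves $\PP^n-Z'$ and $\Delta''$, and at $\sigma=0$ it maps everything into $\Delta''$. So $\HH^*(\PP^n-Z',\Delta''-Z')=0$. The sequence of a triple and excision give
\[
\HH^n(\PP^n-Z',\Delta'-Z')\cong\HH^{n-1}(\Delta'-Z',\Delta''-Z')\cong\HH^{n-1}(\PP^{n-1}-Z,\Delta-Z).\qedhere
\]
\end{proof}

\section{General computations}\label{s:general}

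\subsection{Cohomology of quadric fibrations}

Let $q$ be a quadratic form over a field $K\supset\C$. Write $\rho(q)$ for its rank and $\delta(q)\in K^\times/K^{\times2}$ for the determinant of its nondegenerate part. Write $q\sim q'$ if the two forms differ by hyperbolic planes and zero forms. Since $-1$ is a square, $q\sim q'$ implies that the ranks have the same parity and that $\delta(q)=\delta(q')$. We need two elementary facts.
\begin{enumerate}
\item[(Q1)] A symmetric matrix of rank $\rho$ has a nonzero principal minor of size $\rho$, and any such minor represents $\delta$.
\item[(Q2)] If $\ell$ is a linear form and $w$ is a new variable, then $q|_{\ell=0}\sim q+2w\ell$.
\end{enumerate}

A \emph{quadric fibration} $\cQ$ over an irreducible variety $B$ is a subvariety of $B\times\PP^N$ given by linear equations and one quadratic equation. Its generic fibre is given by a form $q$ on the $\C(B)$-vector space cut out by the linear equations. A fibration in affine quadrics is the difference of two quadric fibrations, namely its closure and its section at infinity. The following lemma is standard (compare~\cite[Section 4.2]{DHV}).

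\begin{lemma}\label{l:quad}
Suppose $q$ has rank $\rho$ and corank $\kappa$. Over a dense open set $B^\circ\subset B$, the compactly supported cohomology of $\cQ$ is a direct sum of Tate twists of $\HH^*_c(B^\circ)$ and, if $\rho$ is even and positive, of one more summand. In degree $i$ this summand is
\[
\HH^{i-2j}_c(\widetilde B)^-(-j),\qquad j=\rho/2-1+\kappa .
\]
Here $\widetilde B\to B^\circ$ is the double cover $y^2=\delta(q)$, and the sign denotes the anti-invariant part.
\end{lemma}

\begin{proof}
Shrink $B$ so that $q=\sum_{i\le\rho}d_ix_i^2$ with units $d_i$. Let $B'=\{w_i^2=d_i\}$, a torsor over $B^\circ$ under $G=\{\pm1\}^\rho$. Then $\cQ=(B'\times Q_0)/G$ with $Q_0=\{\sum_{i\le\rho} x_i^2=0\}$. The cohomology of $Q_0$ is spanned by the powers of the hyperplane class and, if $\rho$ is even and positive, by one further class in degree $2j$. A change of one sign exchanges the two families of maximal linear subspaces, so $G$ acts on this class by the product of the signs. Take $G$-invariants in the K\"unneth formula.
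\end{proof}

\begin{corollary}\label{c:quad}
Let $B$ be a rational curve with coordinate $\lambda$. If $\rho(q)$ is odd, then $\cQ$ is mixed Tate. If $\delta(q)$ is represented by a polynomial in $\lambda$ of degree at most $2g+2$, then $\cQ\in\MHS^{\le g}$.
\end{corollary}

\begin{proof}
The finitely many fibres outside $B^\circ$ are quadrics.
\end{proof}

\begin{corollary}\label{c:two}
An intersection $\{f_1=f_2=0\}$ of two quadrics in $\A^N$ with $N\le7$ lies in $\MHS^{\le3}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:lin} it is enough to treat $\{f_1+\lambda f_2=0\}\subset\A^N\times\A^1$. The matrices of this fibration over the $\lambda$-line have size at most $8$ and are linear in $\lambda$. Apply (Q1).
\end{proof}

\subsection{Double covers of quadric surfaces}

\begin{proposition}\label{p:double}
Let $S\subset\A^3$ be an irreducible quadric surface, let $S^\circ$ be the complement of finitely many plane sections, and let $\mathcal D$ be a polynomial of degree at most $4$. The double cover $y^2=\mathcal D$ of $S^\circ$ lies in $\MHS^{\le3}$, or in the class generated by $\MHS^{\le3}$ and $\HH^2$ of a K3 surface.
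\end{proposition}

\begin{proof}
The cover extends to the closure $\overline S\subset\PP^3$. Over a line or a conic it has at most $8$ branch points or is non-reduced, so we may add and remove plane sections of $\overline S$ at will. In suitable coordinates $\overline S$ is $x_0x_3=x_1x_2$ or $x_0x_3=x_1^2$. On the chart $x_0=1$, with $\lambda=x_1$ and $r=x_2$, the cover is
\[
y^2=f(\lambda,r)=\sum_{j=0}^4f_j(\lambda)r^j .
\]
In the first case $\deg f_j\le4$, and in the second $\deg f_j\le8-2j$. We may assume $f\neq0$.

\smallskip
\noindent(1) \emph{Suppose $f$ is separable over $\C(\lambda)$, of degree $3$ or $4$ in $r$.} Over a dense open set $B$ of the $\lambda$-line the fibres compactify to a smooth fibration $\mathcal G\to B$ in curves of genus one. The fibres that we remove, and the curve $y^2=f_4(\lambda)$ that we add, lie in $\MHS^{\le1}$.

The Jacobian $\mathcal J$ of $\mathcal G$ is $y^2=x^3-27Ix-27J$, where
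\[
I=12f_4f_0-3f_3f_1+f_2^2,\qquad J=72f_4f_2f_0+9f_3f_2f_1-27f_4f_1^2-27f_0f_3^2-2f_2^3
\]
(see~\cite{AKM}). If $\mathfrak d$ is the degree two divisor at infinity, the map $p\mapsto2p-\mathfrak d$ is a morphism $\mathcal G\to\mathcal J$ over $B$. It is an isomorphism on the rational cohomology of each fibre, so $\HH_c^*(\mathcal G)\cong\HH^*_c(\mathcal J)$.

In both cases $\deg I\le8$ and $\deg J\le12$. The relatively minimal model of $\mathcal J$ is therefore a K3 surface, a rational surface, or the product of $\PP^1$ and an elliptic curve~\cite{SS}. It differs from $\mathcal J$ by finitely many fibres, and these lie in $\MHS^{\le1}$.

\smallskip
\noindent(2) \emph{In all other cases} we can write $f=G^2H$ in $\C[\lambda,r]$ with $\deg_rH\le2$, where $G$ is either $1$ or irreducible with $\deg_rG\in\{1,2\}$. Write $G=\sum G_jr^j$ and $H=\sum H_jr^j$. We have $2\deg_\lambda G+\deg_\lambda H\le8$. The surfaces $y^2=f$ and $y^2=H$ are isomorphic where $G\neq0$. The second is a fibration in affine conics over the $\lambda$-line. Whenever one of its two forms has even rank, $\delta$ is $H_0$ or $H_2$. So it lies in $\MHS^{\le3}$.

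It remains to treat the curves $\{G=0\}$ and $\{G=0,\ y^2=H\}$. If $\deg_rG=1$, the first is rational and the second is birational to $y^2=H_2G_0^2-H_1G_0G_1+H_0G_1^2$, of degree at most $8$. If $\deg_rG=2$, then $H=H(\lambda)$. Put $d=G_1^2-4G_0G_2$. The function fields of the components of the two curves lie in $\C(\lambda,\sqrt d,\sqrt H)$. So their $\HH^1$ comes from the curves $y^2=d$, $y^2=H$ and $y^2=dH$, and $\deg dH\le8$.
\end{proof}

\section{Hyperelliptic motives of $(a,1,c)$ graphs}\label{s:planar}

\subsection{A birational model}

Write $x$ and $y$ for the variables of $E_1$ and $E_3$, and let $z$ and $m^2$ belong to the middle edge. Shifting the loop momenta, we may assume that $q=0$ on this edge. Put $s=t_1$ and $t=t_3$.

Give $W=V\oplus\C^2$ the quadratic form $(P,\sigma,\nu)^2=P^2+\sigma\nu$, and set
\[
\xi=(P_1,s,M_1),\qquad\eta=(-P_3,t,M_3),\qquad\iota=(0,0,2).
\]
Then $\xi$ and $\eta$ are linear maps from $\C^a$ and $\C^c$ to $W$, and $\iota^2=0$, $\iota\cdot\xi=s$, $\iota\cdot\eta=t$. Conversely, any two linear maps with $\iota\cdot\xi=\sum x_e$ and $\iota\cdot\eta=\sum y_e$ come from kinematics. Formula \eqref{e:F} becomes
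\begin{equation}\label{e:planarF}
\bF=(t+z)\,\xi^2+2z\,\xi\cdot\eta+(s+z)\,\eta^2+m^2z\bU .
\end{equation}
Define quadratic forms over $\C(\lambda)$ by
\[
p(\xi,\eta)=\lambda\,\xi^2+2\,\xi\cdot\eta+\eta^2,\qquad q_\lambda=p(\xi,\eta)+\frac{m^2}{\lambda-1}(\lambda s+t)(s+t).
\]
Let $\cQ\subset(\A^1-\{1\})\times\PP^{a+c-1}$ be the fibration $q_\lambda=0$. Let $\cQ_1$ and $\cQ_2$ be its sections by $s+t=0$ and $\lambda s+t=0$, and put $\cQ_{12}=\cQ_1\cap\cQ_2$.

\begin{proposition}\label{p:model}
The open set $X^\circ=X\cap\{z(s+z)\bU\neq0\}$ is isomorphic to $\cQ-(\cQ_1\cup\cQ_2)$, and $X-X^\circ$ is mixed Tate.
\end{proposition}

\begin{proof}
Put $z=1$ and suppose $s\ne-1$. As in~\cite{DHV}, make the substitution $y'=(1+s)y$, and write $\eta'$ and $t'$ for the values of $\eta$ and $t$ at $y'$. Let $\lambda=(1+s)(1+t)$. Then $\bU=\lambda-1=s+t'$ and
\[
(1+s)\bF=\lambda\xi^2+2\xi\cdot\eta'+\eta'^2+m^2(1+s)(s+t').
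\]
Where $\bU\neq0$, the point $(x,y')$ is determined by $\lambda$ and $[x:y']$. Moreover $1+s=(\lambda s+t')/(\lambda-1)$. This proves the first statement.

By Lemma~\ref{l:XY}, applied to $\Gamma$ and to the contraction of the middle edge, the loci $X\cap\{z=0\}$ and $X\cap Y\cap\{z\neq0\}$ are mixed Tate. There remains the locus $z=1$, $s=-1$. On it
\[
\bF=(2\xi+\xi^2\iota)\cdot\eta+\xi^2-m^2,
\]
which has degree at most one in $y$. Let $\eta_f$ be the coefficient of $y_f$ in $\eta$. The set $N$ of Lemma~\ref{l:lin} is given by $2\xi\cdot\eta_f+\xi^2=0$ for all $f\in E_3$, and $N_0$ by the further equation $\xi^2=m^2$. Any two of these equations differ by an equation of degree at most one. So $N$ and $N_0$ are affine quadrics.
\end{proof}

\subsection{The genus bound}

All four fibrations can be expressed through the form $p$. By (Q2), the forms of $\cQ_1$, $\cQ_2$ and $\cQ_{12}$ are equivalent to
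\begin{equation}\label{e:three}
p(\xi,\eta+w_2\iota),\qquad p(\xi+w_1\iota,\eta),\qquad p(\xi+w_1\iota,\eta+w_2\iota)
\end{equation}
respectively, where $w_1,w_2$ are new variables. To treat $\cQ$, form the orthogonal sum $W'=W\oplus\C\varepsilon$ with $\varepsilon^2=1$. Choose $\beta$ with $\beta^2=-m^2$, and put
\[
\hat\xi=\xi+w_1\varepsilon,\qquad\hat\eta=\eta-\tfrac12m^2t\,\iota+w_2(\varepsilon+\beta\iota).
\]
Expanding and completing squares, we find
\begin{align}
p(\hat\xi,\hat\eta)&=p(\xi,\eta)-m^2t(s+t)+\lambda w_1^2+2w_1w_2+w_2^2+2\beta w_2(s+t)\notag\\
&=q_\lambda+\lambda\Bigl(w_1+\frac{w_2}\lambda\Bigr)^2+\frac{\lambda-1}\lambda\Bigl(w_2+\frac{\lambda\beta(s+t)}{\lambda-1}\Bigr)^2.\label{e:hat}
\end{align}
So the ranks of $q_\lambda$ and $p(\hat\xi,\hat\eta)$ differ by $2$, and $\delta(q_\lambda)=(\lambda-1)\,\delta(p(\hat\xi,\hat\eta))$.

\begin{lemma}\label{l:disc}
Let $\xi$ and $\eta$ be arbitrary linear maps from $\C^A$ and $\C^{A'}$ to a quadratic space of dimension $N$. If $p(\xi,\eta)$ has even rank, then its $\delta$ is represented by $R$ or $(\lambda-1)R$, for a polynomial $R$ of degree at most $\min\{A,A',N/2\}$.
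\end{lemma}

\begin{proof}
By (Q1) we may restrict to coordinate subspaces, and so assume that $p$ is nondegenerate and $A+A'$ is even. The determinant of $p$ has degree at most $A$. It vanishes at any value of $\lambda$ to order at least the corank there.

At $\lambda=0$ the form vanishes on $\C^A$, so its rank is at most $2A'$. If $A>A'$, the determinant is therefore divisible by the square $\lambda^{A-A'}$. In either case $\delta$ is represented by a polynomial $R_0$ of degree at most $\min\{A,A'\}$, which differs from the determinant by a power of $\lambda$. If $A+A'\le N$, take $R=R_0$.

At $\lambda=1$ the form is $(\xi+\eta)^2$, of rank at most $N$. If $A+A'>N$, then $R_0=(\lambda-1)^{A+A'-N}R$, and $\deg R\le N-\max\{A,A'\}<N/2$.
\end{proof}

\begin{theorem}\label{t:planar}
Let $\Gamma$ have type $(a,1,c)$, with arbitrary kinematics in dimension $D\geq1$, and let $Z=X$ or $X\cup Y$. Then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\le g(a,c,D)}$.
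\end{theorem}

\begin{proof}
Lemma~\ref{l:disc} applies to the forms \eqref{e:three} and \eqref{e:hat} with $A\le a+1$, $A'\le c+1$ and $N\le D+3$. Put $r=\min\{a+1,c+1,\lfloor(D+3)/2\rfloor\}$. Each of $\cQ,\cQ_1,\cQ_2,\cQ_{12}$ either has odd generic rank or has $\delta$ represented by a polynomial of degree at most $r+1$. Since $\lfloor r/2\rfloor=g(a,c,D)$, Corollary~\ref{c:quad} places all four in $\MHS^{\le g(a,c,D)}$. By Proposition~\ref{p:model}, $X$ lies there too.

A contraction of $\Gamma$ either has an empty chain or has type $(a',1,c')$ with $a'\le a$ and $c'\le c$. We conclude by Lemma~\ref{l:XY} and Proposition~\ref{p:mot}(1).
\end{proof}

\subsection{Every hyperelliptic curve occurs}

\begin{proposition}\label{p:exact}
Let $C$ be a hyperelliptic curve of genus $h\geq1$, and put $a=2h-1$. There are kinematics for $(a,1,a)$ in dimension $D=4h-3$ such that
\[
\Gr^W_{2a-1}\HH^{2a-1}(X)\cong\HH^1(C)(1-a).
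\]
\end{proposition}

\begin{proof}
(1) \emph{Choice of kinematics.} Write $C$ as $y^2=(\lambda-1)\prod_{j=0}^a(\lambda-\theta_j^2)$, where the $\theta_j^2$ are distinct and different from $0$ and $1$. Let $W'$ have basis $\xi_0,\dots,\xi_a,\eta_0,\dots,\eta_a$, with
\[
\xi_i\cdot\xi_j=\eta_i\cdot\eta_j=\delta_{ij},\qquad\xi_i\cdot\eta_j=\theta_i\delta_{ij}.
\]
This form is nondegenerate. Put
\[
\varepsilon=\xi_0,\qquad\varepsilon'=\theta_0^{-1}\eta_0+(1-\theta_0^{-2})^{1/2}\eta_1,\qquad\iota=\varepsilon'-\varepsilon,\qquad W=\varepsilon^\perp .
\]
Since $\varepsilon^2=\varepsilon'^2=\varepsilon\cdot\varepsilon'=1$, the vector $\iota$ is a nonzero null vector of $W$. Also $\dim W=2a+1=D+2$. We can thus identify $W$ with $V\oplus\C^2$ so that $\iota=(0,0,2)$.

The subspaces $W_1=\langle\xi_1,\dots,\xi_a\rangle$ and $W_3=\langle\eta_1,\dots,\eta_a\rangle$ lie in $W$. Neither is orthogonal to $\iota$, because $\iota\cdot\xi_1$ and $\iota\cdot\eta_1$ are nonzero. So each has a basis of vectors $w$ with $\iota\cdot w=1$. Take $\beta=1$ and $m^2=-1$. Using these bases, choose the kinematics so that $\xi$ and $\eta-\frac12m^2t\iota$ are isomorphisms onto $W_1$ and $W_3$.

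\smallskip
\noindent(2) \emph{The four fibrations.} The maps $\hat\xi$ and $\hat\eta$ are isomorphisms onto $\langle\xi_0,\dots,\xi_a\rangle$ and $\langle\eta_0,\dots,\eta_a\rangle$. So the determinant of $p(\hat\xi,\hat\eta)$ is a nonzero multiple of $\prod(\lambda-\theta_j^2)$. By \eqref{e:hat}, $q_\lambda$ is nondegenerate of rank $2a$, and $y^2=\delta(q_\lambda)$ is the curve $C$. Lemma~\ref{l:quad} gives $\Gr^W_{2a-1}\HH_c^{2a-1}(\cQ)\cong\HH^1(C)(1-a)$.

We have $W=W_1\oplus W_3\oplus\C\iota$. Hence at $\lambda=1$ the first two forms in \eqref{e:three} are isometric to $W$. They are therefore nondegenerate of odd rank, and so are the forms of $\cQ_1$ and $\cQ_2$. These two fibrations are mixed Tate.

The form of $\cQ_{12}$ is a hyperplane section of that of $\cQ_1$, so its corank is at most $1$. Either its rank is odd, or it is nondegenerate of rank $2a-2$. By Lemma~\ref{l:quad}, the only odd weight that can occur in $\HH_c^*(\cQ_{12})$ is $2a-3$.

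\smallskip
\noindent(3) \emph{Conclusion.} The weight $2a-1$ occurs neither in $\HH^*_c(\cQ_1\cup\cQ_2)$ nor in $\HH^*_c(X-X^\circ)$. Apply $\Gr^W_{2a-1}$ to the long exact sequences of the open embeddings $X^\circ\subset\cQ$ and $X^\circ\subset X$.
\end{proof}

\begin{theorem}\label{t:converse}
For every hyperelliptic curve $C$ of genus $h\le g(a,c,D)$ there are kinematics for $(a,1,c)$ in dimension $D$ such that $\HH^1(C)$ is, up to Tate twist, a subquotient of $\HH^*(X)$ and of $\mot(\Gamma,Z)$. As the kinematics vary, the groups $\HH^*(X)$ generate exactly $\MHS^{\le g(a,c,D)}$, and so do the groups $\mot(\Gamma,Z)$.
\end{theorem}

\begin{proof}
Put $a_0=2h-1$. The hypothesis says that $a,c\geq a_0$ and $D\geq4h-3$. Start with the kinematics of Proposition~\ref{p:exact} for $(a_0,1,a_0)$. The sequence of the pair $(\PP^{2a_0},X)$ and Poincar\'e duality give
\[
\Gr^W_{2a_0+1}\HH^{2a_0}(\PP^{2a_0}-X)\cong\HH^1(C)(-a_0).
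\]
By Proposition~\ref{p:mot}(2) this is a subquotient of the Feynman motive. Now double edges until the type is $(a,1,c)$, and use Proposition~\ref{p:mot}(3). The last statement follows from this and Theorem~\ref{t:planar}.
\end{proof}

\begin{remark}
Steps (2) and (3) in the proof of Proposition~\ref{p:exact} use only Zariski open conditions. These are that two forms be nondegenerate and that $\delta(q_\lambda)$ have $2h+1$ distinct roots. So $(2h-1,1,2h-1)$ carries a curve of genus exactly $h$ for general kinematics in every dimension $D\geq4h-3$, and in particular for general real kinematics. This proves the pattern observed by computation in~\cite[Remark 5.6]{DHV}.
\end{remark}

\section{Maximal cuts}\label{s:cuts}

\subsection{Comparison with the graph hypersurface}

We return to an arbitrary type $(a,b,c)$. The \emph{maximal cut} is
\[
\Cut=\{(k_1,k_2,k_3)\in V^3:\ k_1+k_2+k_3=0,\ \ \phi_e(k_i)=0\text{ for all $i$ and all }e\in E_i\}.
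\]
Let $\Lambda\subset\C^n$ be the linear subspace given by $t_1=t_2=t_3$ and $P_1+P_2+P_3=0$.

\begin{proposition}\label{p:compare}
Let $D$ be even. Let $\cS$ be a class which contains $\MHS^{\le\rho-1}$ for every even $\rho$ with $2\le\rho\le\min\{D,\dim\Lambda\}$. Then $X\in\cS$ if and only if $\Cut\in\cS$.
\end{proposition}

\begin{proof}
Identify $\{k_1+k_2+k_3=0\}$ with $V^2$, and let $\mathcal H=\{\Phi=0\}\subset\PP^{n-1}\times V^2$, with $\Phi$ as in \eqref{e:Phi}. The complement of $\mathcal H$ is an $\A^{n-1}$-bundle over $V^2-\Cut$. So $\mathcal H\in\cS$ if and only if $\Cut\in\cS$. We now project $\mathcal H$ to $\PP^{n-1}$.

\smallskip
\noindent(1) \emph{The part over $\PP^{n-1}-Y$ lies in $\cS$ if and only if $X$ does.} Translate $k$ by the critical point of $\Phi$, which is a regular function of $x$ here. Write $V=V^+\oplus V^-$ with $V^\pm$ totally isotropic. Then
\[
\Phi=\bF/\bU-2\sum_{j,l=1}^2T_{jl}\,k_j^+\cdot k_l^-,
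\]
where the matrix $(T_{jl})$ has determinant $\bU$. Apply Lemma~\ref{l:lin} to the variables $k^+$. We get $N\cong\PP^{n-1}-Y$ and $N_0\cong X-Y$, and the claim follows from Lemma~\ref{l:XY}.

\smallskip
\noindent(2) \emph{The part over $Y\cap\{t_1t_2t_3=0\}$ is mixed Tate.} If all $t_i$ vanish, $\Phi$ has degree at most one in $k$, and the sets $N$ and $N_0$ of Lemma~\ref{l:lin} are linear spaces. If two $t_i$ vanish and the third equals $1$, then $\Phi=0$ is an affine quadric in $(x,k)$.

\smallskip
\noindent(3) \emph{The rest lies in $\cS$.} Here we may put $t_i=1/\tau_i$ with $(\tau_1,\tau_2,\tau_3)=(1,\lambda,-1-\lambda)$. In the variables $u$ of \eqref{e:F2} and $k$ we obtain a fibration in affine quadrics over an open subset of the $\lambda$-line. Homogenize by $t_1(u)=t_2(u)=t_3(u)=\sigma$, and write $P_i$ and $M_i$ for their values at $u$. Substitute
\[
k_1=\tau_1\kappa+v,\qquad k_2=\tau_2\kappa-v,\qquad k_3=\tau_3\kappa\qquad(\kappa,v\in V).
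\]
The quadratic form becomes
\[
\sigma\sum_i\frac{M_i}{\tau_i}-2\kappa\cdot(P_1+P_2+P_3)+\frac{\tau_3}{\tau_1\tau_2}v^2-2v\cdot\Bigl(\frac{P_1}{\tau_1}-\frac{P_2}{\tau_2}\Bigr).
\]
Completing the square in $v$ splits off a hyperbolic form, because $D$ is even. We then remove $\kappa$ by (Q2). The result is $(\tau_1\tau_2\tau_3)^{-1}\psi$, where $\psi$ is the form
\[
\psi=\sigma(\tau_2\tau_3M_1+\tau_1\tau_3M_2+\tau_1\tau_2M_3)-(\tau_2P_1-\tau_1P_2)^2
\]
on $\Lambda\otimes\C(\lambda)$. The section at infinity gives the restriction of $\psi$ to $\sigma=0$.

Either form is the pullback of the constant form on $V\oplus\C^2$ by a $\C(\lambda)$-linear map, so its rank $\rho$ is at most $D+2$. If $\rho=D+2$, the map is onto and $\delta=1$. If $\rho$ is even and smaller, then $\rho\le\min\{D,\dim\Lambda\}$. The coefficients of $\psi$ have degree at most $2$ in $\lambda$, so by (Q1) $\delta$ is represented by a polynomial of degree at most $2\rho$. The scalar factor does not affect $\delta$ in even rank. Corollary~\ref{c:quad} finishes the proof.
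\end{proof}

\subsection{Cuts in four dimensions}

Two propagators $\phi_e$ of the same chain differ by a polynomial of degree at most one. A nonempty cut can therefore be written as
\begin{equation}\label{e:datum}
\Cut=\{k_i\in A_i,\ \ f_i(k_i)=0,\ \ k_1+k_2+k_3=0\},
\end{equation}
where $A_i\subset V$ is an affine subspace and $f_i(k)+k^2$ has degree at most one. Conversely, every set \eqref{e:datum} is the cut of a graph with $|E_i|=1+\operatorname{codim}A_i$. Indeed, take as propagators $f_i$ and the sums of $f_i$ with the equations of $A_i$.

\begin{proposition}\label{p:cut4}
Let $D=4$. The set \eqref{e:datum} lies in $\MHS^{\le3}$ unless all three $A_i$ are hyperplanes. In that case it lies in the class generated by $\MHS^{\le3}$ and by $\HH^2$ of K3 surfaces.
\end{proposition}

\begin{proof}
Let $T_i$ be the direction of $A_i$, and let $T=T_1\cap T_2$. Replacing $A_3$ by $A_3\cap-(A_1+A_2)$ does not change the cut. After this replacement, the solutions of the linear conditions form an affine space $\mathcal A\cong A_3\times T$. Its coordinates are $k=k_3$ and $v\in T$, with $k_1=\ell(k)+v$ for an affine map $\ell$. On $\mathcal A$ we have
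\begin{equation}\label{e:fibre}
f_1=-v^2+\alpha(v)+\alpha_0,\qquad f_2-f_1=\beta(v)+\beta_0 .
\end{equation}
Here $\alpha$ and $\beta$ are linear forms in $v$ whose coefficients have degree at most $1$ in $k$, and $\alpha_0,\beta_0$ have degree at most $2$ in $k$. So the fibres of the cut over $S=\{k\in A_3:f_3(k)=0\}$ are affine quadrics.

\smallskip
\noindent(1) \emph{If some $A_i=V$, then $\Cut\in\MHS^{\le3}$.} The cut belongs to a planar graph. Apply Theorem~\ref{t:planar} and Proposition~\ref{p:compare}.

\smallskip
\noindent(2) \emph{If some $\dim A_i\le2$, then $\Cut\in\MHS^{\le3}$.} Say $i=3$. If $S=A_3$, the cut is an intersection of two quadrics in $\mathcal A$. Since $\dim\mathcal A\le6$, Corollary~\ref{c:two} applies.

Otherwise $S$ is a finite union of points, lines and conics. Parametrize a line or conic as $k=\tilde k(\lambda)/d(\lambda)$, with $\tilde k$ and $d$ of degree at most $2$. By (Q2), the closure of the fibration over it has a form equivalent to
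\[
-v^2+\sigma\alpha(v)+\sigma^2\alpha_0+2w\bigl(\beta(v)+\sigma\beta_0\bigr).
\]
The section at infinity is obtained by putting $\sigma=0$. Replace $\sigma$ and $w$ by $d\sigma$ and $dw$, and give weight $0$ to $v$ and weight $2$ to $\sigma$ and $w$. Each matrix entry is then a polynomial in $\lambda$ of degree at most the sum of the two weights. So every principal minor has degree at most $8$, and Corollary~\ref{c:quad} applies.

\smallskip
From now on all $A_i$ are hyperplanes, and we write $T_i=n_i^\perp$. By (2), the part of the cut over any finite union of planes in $A_3$ lies in $\MHS^{\le3}$.

\smallskip
\noindent(3) \emph{Degenerate positions of the $n_i$.} Suppose $T_1=T_2$. If $A_3=-(A_1+A_2)$, we may replace $A_3$ by $V$ and use (1). If not, the cut is empty or (2) applies. So we may assume that the $n_i$ are pairwise non-proportional.

Suppose next that all three planes $T_i\cap T_j$ are totally isotropic. Then $T_i\cap T_j=\langle n_i,n_j\rangle$, so the $n_i$ are null and mutually orthogonal. They span a totally isotropic plane $\Pi$, which is contained in each $T_i$. The four-dimensional group $\{(\pi_i)\in\Pi^3:\sum\pi_i=0\}$ acts by translations on $\mathcal A\cong\A^5$, and each $f_i$ has degree at most one along the orbits. The cut is then fibred over $\A^1$ by systems of linear equations, and is mixed Tate.

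After relabelling we may thus assume that the form $v^2$ on the plane $T$ is not zero. We may also assume that $S$ is an irreducible quadric surface, since otherwise it is a union of planes.

\smallskip
\noindent(4) \emph{Suppose that $\beta(v_0)$ vanishes identically on $A_3$ for a null vector $v_0\ne0$ of $T$.} We have $\beta(v_0)=-2v_0\cdot k+\text{const}$. So $v_0$ is proportional to $n_3$, and hence not to $n_1$.

Let $r$ be a coordinate along $v_0$. The polynomials $f_3$ and $f_2-f_1$ do not involve $r$, and they define an intersection $I$ of two quadrics in $\mathcal A/v_0\cong\A^4$. As $v_0$ is null, $f_1$ has degree at most one in $r$. The coefficient of $r$ is $\gamma=-2v_0\cdot k_1+\text{const}$, which is a non-constant function on $A_1$.

Where $\gamma\neq0$, the cut is isomorphic to $I\cap\{\gamma\neq0\}$, which lies in $\MHS^{\le3}$ by Corollary~\ref{c:two}. Where $\gamma=0$, it is a cut with $\dim A_1=2$, and (2) applies.

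\smallskip
\noindent(5) \emph{The remaining case.} Choose coordinates on $T$ with $v^2=v_1(\epsilon v_1+\epsilon'v_2)$, and write $\beta(v)=\beta_1v_1+\beta_2v_2$. The vectors $(0,1)$ and $(\epsilon',-\epsilon)$ are null and nonzero. So neither $\beta_2$ nor $\kappa_2=\epsilon'\beta_1-\epsilon\beta_2$ vanishes identically on $A_3$. The set $\beta_2\kappa_2=0$ is a union of at most two planes, and we discard it. Solving the second equation of \eqref{e:fibre} for $v_2$ gives
\[
\beta_2f_1=\kappa_2v_1^2+\kappa_1v_1+\kappa_0,\qquad\deg\kappa_j\le3-j .
\]
What is left of the cut is the double cover $y^2=\kappa_1^2-4\kappa_0\kappa_2$ of $S\cap\{\beta_2\kappa_2\neq0\}$. Proposition~\ref{p:double} applies to it.
\end{proof}

\subsection{The crossed box, $(2,2,3)$}

\begin{proposition}\label{p:crossed}
The class $\cS$ generated by the groups $\HH^*(X_{(2,2,3);4})$, as the kinematics vary, contains $\MHS^{\le3}$.
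\end{proposition}

\begin{proof}
By Proposition~\ref{p:exact} with $h=1$ and by doubling edges, $\cS$ contains $\MHS^{\le1}$. A curve $y^2=\lambda f(\lambda)$ of genus two, with $\deg f=4$, is covered by the curve $y^2=f(w^2)$ of genus three. It is therefore enough to treat a curve $C:y^2=F_+F_-$, where $F_\pm$ are binary quartics with squarefree product. Choose binary quadratic forms with $4\xi_1\xi_2=F_+-F_-$ and $\kappa_1\kappa_2=F_+-(\xi_1+\xi_2)^2$. Then
\[
F_\pm=\kappa_1\kappa_2+(\xi_1\pm\xi_2)^2 .
\]

Choose $\theta\neq\pm1$ so that $F_\theta=\frac12(1+\theta)F_++\frac12(1-\theta)F_-$ has four distinct zeros. Give $V=\C^4$ the nondegenerate form $v_1v_2+w_1^2+w_2^2+2\theta w_1w_2$. The vector $K=(\kappa_1,\kappa_2,\xi_1,\xi_2)$ satisfies $K^2=F_\theta$. Its values at the zeros of $F_\theta$ are null and span the same space as all of its values. Hence two of them are not orthogonal.

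Move these two zeros to $\lambda=0$ and $\lambda=\infty$. Then $-K/\lambda=k_+\lambda^{-1}+k_0+k_-\lambda$, with $k_\pm$ null and $k_+\cdot k_-\neq0$. This parametrizes the smooth conic $S=\{f_3=0\}$ in the plane $A_3$, where
\[
A_3=k_0+\langle k_+,k_-\rangle,\qquad f_3=2k_+\cdot k_--(k-k_0)^2 .
\]
Take $A_1=\{w_2=0\}$, $A_2=\{w_1=0\}$ and $f_1=f_2=-k^2$. These data come from a graph of type $(2,2,3)$.

Over the point $\lambda$ of $S$ we have $\lambda k_1=(v_1,v_2,\xi_1,0)$ and $\lambda k_2=(\kappa_1-v_1,\kappa_2-v_2,0,\xi_2)$. The equations of the cut are
\[
v_1v_2=-\xi_1^2,\qquad\kappa_2v_1+\kappa_1v_2=\kappa_1\kappa_2-\xi_1^2+\xi_2^2 .
\]
The product $\kappa_1\kappa_2$ is not identically zero, because $F_+$ is not a square. Where it does not vanish, the function $y=\kappa_2v_1-\kappa_1v_2$ identifies the cut with
\[
y^2=(\kappa_1\kappa_2-\xi_1^2+\xi_2^2)^2+4\kappa_1\kappa_2\xi_1^2=F_+F_- .
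\]
So the cut is a dense open subset of $C$ together with finitely many affine quadrics.

The space $t_1=t_2=t_3$ has dimension $5$, and $P_1+P_2+P_3$ has rank at least $2$ on it. Thus $\dim\Lambda\le3$, and Proposition~\ref{p:compare} applies to $\cS$. It gives $\Cut\in\cS$, whence $\HH^1(C)\in\cS$.
\end{proof}

\section{The tardigrade graph, $(2,2,2)$}\label{s:tardigrade}

\subsection{Double covers of the Cayley cubic}

Let $\mathsf S=\{t_0\bU+t_1t_2t_3=0\}\subset\PP^3$ be the Cayley cubic. It has four nodes, at the coordinate points, and a finite automorphism group. Its minimal resolution $\widehat{\mathsf S}$ has Picard number $7$, and $-K_{\widehat{\mathsf S}}$ is the hyperplane class. For a quadratic form $\bq\neq0$ in $t_0,\dots,t_3$, let $\mathsf S_\bq$ be the double cover $y^2=\bq$ of $\widehat{\mathsf S}$.

\begin{lemma}\label{l:cayley}
A resolution of $\mathsf S_\bq$ either has no nonzero holomorphic $2$-form, or is birational to a K3 surface of Picard number at least $11$. The second case holds for general $\bq$, and for general $\bq$ vanishing at a given node. For very general $\bq$ the Picard number is $11$.
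\end{lemma}

\begin{proof}
The branch divisor lies in $|-2K_{\widehat{\mathsf S}}|$. So $\mathsf S_\bq$ is connected, has trivial dualizing sheaf, and has $h^1(\mathcal O)=0$. A holomorphic $2$-form on a resolution is a global section of the adjoint ideal. This ideal is proper unless $\mathsf S_\bq$ has only rational double points, and in that case the minimal resolution is a K3 surface.

For general $\bq$ the branch curve is smooth and misses the four exceptional curves. Each of these splits into two disjoint $(-2)$-curves, and the four differences are independent anti-invariant classes. So the Picard number is at least $7+4$. By simultaneous resolution of rational double points, this bound persists under specialization. For general $\bq$ through a node, the branch curve consists of the exceptional curve and a smooth curve meeting it transversally, so we again obtain a K3 surface.

Finally, $\mathsf S$ has finitely many automorphisms and a K3 surface has countably many, so the family has $9$ moduli. Projective K3 surfaces of Picard number at least $12$ form countably many families of dimension at most $8$~\cite{Huybrechts}.
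\end{proof}

\subsection{The mixed Hodge structure of $X_{(2,2,2);D}$}

Let $\mathscr L$ be the class generated by $\HH^1$ of all smooth projective curves. It contains every variety of dimension at most one. The group $\HH^2$ of a projective K3 surface has exactly one non-Tate constituent, its transcendental part, and this is not in $\mathscr L$.

\begin{proposition}\label{p:tardigrade}
For arbitrary kinematics, each constituent of $\HH^*(X_{(2,2,2);D})$ outside $\mathscr L$ is a twist of the transcendental part of a Cayley K3 surface. If $D\geq4$, the transcendental part of $\mathsf S_\bq$ occurs for general $\bq$. If $D=3$, it occurs for general $\bq$ vanishing at $[1:0:0:0]$.
\end{proposition}

\begin{proof}
The part of $X$ with $t_1=t_2=t_3=0$ is a linear space. By \eqref{e:F}, the rest is a fibration in affine quadrics over the plane with coordinates $t_1,t_2,t_3$. By Lemma~\ref{l:quad}, the part over any curve lies in $\mathscr L$, so only the generic fibre matters. The plane is birational to $\mathsf S$, with $t_0=-t_1t_2t_3/\bU$. By \eqref{e:F2}, the closure of the generic fibre is given by
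\[
t_1Q_1+t_2Q_2+t_3Q_3+t_0(P_1+P_2+P_3)^2
\]
on the four-dimensional space $t_1(u)=t_2(u)=t_3(u)=\sigma$. The matrix $\mathbf M$ of this form is linear in $t_0,\dots,t_3$. Let $\mathbf M'$ be the $3\times3$ matrix of its restriction to $\sigma=0$.

\smallskip
\noindent(1) \emph{On $\mathsf S$ we have $\det\mathbf M=t_0^2\bq$ for a quadratic form $\bq$.} This is a closed condition on the kinematics. We may therefore assume that, in each chain, the difference of the two vectors $q_e$ is not null. After completing squares and rescaling, there are coordinates $\sigma,u_1,u_2,u_3$ with
\[
Q_i=u_i^2+\mu_i\sigma^2,\qquad P_1+P_2+P_3=\sigma p+\sum u_in_i,\qquad n_i^2=1 .
\]
All such $\mu_i$, $p$ and $n_i$ occur: take $q_{e'}-q_e=n_i$, $m_e^2=\mu_i$ and $m_{e'}^2=\mu_i+1$.

Put $\mu_0=p^2$, $d_i=p\cdot n_i$ and $\gamma_i=n_j\cdot n_k$ for $\{i,j,k\}=\{1,2,3\}$. Let $G$ be the Gram matrix of the $n_i$. Then
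\[
\mathbf M=\begin{pmatrix}\sum_{i=0}^3\mu_it_i&t_0d^T\\t_0d&\mathbf M'\end{pmatrix},\qquad\mathbf M'=\operatorname{diag}(t_1,t_2,t_3)+t_0G .
\]
We have $\det\mathbf M'=t_1t_2t_3+t_0\bU+t_0^2\ell$, where $\ell=t_0\det G+\sum_{i=1}^3(1-\gamma_i^2)t_i$. On $\mathsf S$ this equals $t_0^2\ell$. The claim follows, with
\begin{equation}\label{e:q}
\bq=\ell\sum_{i=0}^3\mu_it_i-d^T\operatorname{adj}(\mathbf M')\,d .
\end{equation}

\smallskip
\noindent(2) \emph{The first statement.} If $\mathbf M$ or $\mathbf M'$ has even positive rank on $\mathsf S$, its $\delta$ is represented by $\bq$ or by a principal $2\times2$ minor. Both are quadratic forms in $t_0,\dots,t_3$. Apply Lemmas~\ref{l:quad} and~\ref{l:cayley}, noting that $\HH^2$ of a smooth projective surface without holomorphic $2$-forms is Tate. If both matrices are nondegenerate and $\mathsf S_\bq$ is birational to a K3 surface, its transcendental part does occur, because $\mathbf M'$ has odd rank.

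\smallskip
\noindent(3) \emph{Which $\bq$ occur.} Consider the map $(\mu_0,\dots,\mu_3,d,\gamma)\mapsto\bq$ between ten-dimensional spaces, at a point with $\gamma=0$ and $d_1d_2d_3\neq0$. Put $a_i=t_0+t_i$, so that $\ell=a_1+a_2+a_3-2t_0$ at this point. The partial derivatives are
\[
\frac{\partial\bq}{\partial\mu_i}=t_i\ell,\qquad\frac{\partial\bq}{\partial d_i}=-2d_ia_ja_k,\qquad\frac{\partial\bq}{\partial\gamma_i}=2d_jd_k\,t_0a_i .
\]
The first four span the multiples of $\ell$. Modulo $\ell$, the other six are nonzero multiples of $a_ja_k$ and $a_i(a_1+a_2+a_3)$, which span all quadratic forms in the $a_i$. So the map is \'etale at this point, for any value of $\mu$.

If $D\geq4$, all values of the parameters are realized, and we obtain the general $\bq$. If $D=3$, the only constraint is that the Gram determinant of $p,n_1,n_2,n_3$ vanish. By \eqref{e:q} this determinant is $\bq(1,0,0,0)$. Taking $\mu_0=\sum d_i^2$ at the point above, we obtain the general $\bq$ vanishing at $[1:0:0:0]$.
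\end{proof}

\begin{remark}
For $D=2$ the Gram matrix has rank at most two, and $\bq$ does not involve $t_0$. For general kinematics $\mathsf S_\bq$ is then rational. The value $D=2$ must therefore be excluded from~\cite[Theorem 8.1]{DHV}, which asserts a K3 surface for all $D\geq2$.
\end{remark}

\section{Two-loop motives in dimension at most four}\label{s:final}

\begin{theorem}\label{t:four}
Let $\Gamma$ have type $(a,b,c)$, with arbitrary kinematics in dimension $D$, and let $Z=X$ or $X\cup Y$.
\begin{enumerate}
\item If $D\le2$, then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\le1}$.
\item If $D\le4$, then $\HH^*(Z)$ and $\mot(\Gamma,Z)$ lie in $\MHS^{\rm Cay}$.
\item The class generated by the groups $\HH^*(X_{(2,2,3);4})$ contains $\MHS^{\le3}$, and the class generated by the groups $\HH^*(X_{(2,2,2);4})$ contains $\HH^2$ of the general Cayley K3 surface.
\end{enumerate}
\end{theorem}

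\begin{proof}
For (1) and (2) we may assume $D=2$ and $D=4$ respectively. By Lemma~\ref{l:XY} and Proposition~\ref{p:mot}(1), it is enough to treat $X$ for all types. By Proposition~\ref{p:compare}, it is then enough to treat the sets \eqref{e:datum}.

(1) If some $A_i=V$, the cut belongs to a planar graph, and it lies in $\MHS^{\le1}$ by Theorem~\ref{t:planar} and Proposition~\ref{p:compare}. Otherwise it is defined by equations of degree at most two in $A_1\times A_2$, which has dimension at most two. Such a set is mixed Tate.

(2) By Proposition~\ref{p:cut4} we may assume that the $A_i$ are hyperplanes. The cut then belongs to a tardigrade graph, whose hypersurface we call $X_0$. By Propositions~\ref{p:cut4} and~\ref{p:compare}, every constituent of $\HH^*(X_0)$ outside $\MHS^{\le3}$ is a twist of the transcendental part of a K3 surface. Such a constituent is not in $\mathscr L$, so by Proposition~\ref{p:tardigrade} it comes from a Cayley K3 surface. Hence $X_0\in\MHS^{\rm Cay}$. By Proposition~\ref{p:compare} the cut lies there as well.

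(3) This is contained in Propositions~\ref{p:crossed} and~\ref{p:tardigrade}.
\end{proof}

\begin{theorem}\label{t:range}
The group $\HH^*(X_{(a,b,c);D})$ lies in $\MHS^{\rm hyp}$ for all kinematics if and only if $\min\{a,b,c\}=1$ or $D\le2$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorems~\ref{t:planar} and~\ref{t:four}(1). Suppose that $a,b,c\geq2$ and $D\geq3$. By Proposition~\ref{p:tardigrade} and Lemma~\ref{l:cayley}, the tardigrade has kinematics in dimension $3$ for which the transcendental part of a K3 surface occurs. Doubling edges gives such kinematics for $(a,b,c)$. This constituent is not in $\mathscr L$, and hence not in $\MHS^{\rm hyp}$.
\end{proof}

\end{document}
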